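\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{open}{Open Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal{L}}

\title{Short proofs of the lower bounds for testing convexity\\ over finite domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the query lower bounds of Belovs, Blais, and Bommireddi for testing convexity.
\begin{enumerate}
\item Our main result is a new proof of their tight bound $\Omega\bigl(\frac{\log(\eps n)}{\eps}\bigr)$ for adaptive testers with two-sided error on the line $[n]$. The hard functions are exponentials of increasing sequences, so their convexity is automatic. One construction and one counting argument cover all $\frac1n\le\eps\le\frac19$.
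\item For constant $\eps$, the same counting argument recovers their bound for functions with a range of size $n^{O(\log\log n)}$.
\item We derive their non-adaptive bounds, $\Omega(\sqrt n)$ on $[3]\times[n]$ and $\Omega\bigl((\frac nd)^{d/2}\bigr)$ on $[n]^d$, from a single lemma that uses no lattice bases and no concentration inequalities.
\end{enumerate}
\end{abstract}

\section{Introduction}

Fix a finite set $X\subseteq\R^d$. A function $f\colon X\to\R$ is \emph{convex} if $f(z)\le\sum_i\lambda_i f(x_i)$ whenever a point $z\in X$ is a convex combination $\sum_i\lambda_i x_i$ of points $x_i\in X$. It is \emph{$\eps$-far from convex} if at least $\eps|X|$ of its values have to be changed to make it convex.

An \emph{$\eps$-tester} is a randomized algorithm with query access to $f$. It accepts with probability at least $\frac23$ if $f$ is convex, and with probability at most $\frac13$ if $f$ is $\eps$-far from convex. We count its queries in the worst case. The queries may depend on earlier answers, and if they do not, the tester is \emph{non-adaptive}. We write $[n]=\{0,\dots,n-1\}$.

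Belovs, Blais, and Bommireddi~\cite{BBB} determined the query complexity of this problem on the line, and proved polynomial non-adaptive lower bounds in higher dimensions. Our aim is to simplify the proofs of these lower bounds, above all the one for the line. We do not revisit their algorithms.

\subsection{Testing convexity on the line}

The first convexity tester on $[n]$, due to Parnas, Ron, and Rubinfeld~\cite{PRR}, makes $O(\frac{\log n}{\eps})$ queries. Ben-Eliezer~\cite{BenEliezer} reduced this to $O(\frac{\log(\eps n)}{\eps})$ for $\eps n\ge2$. For constant $\eps$, Blais, Raskhodnikova, and Yaroslavtsev~\cite{BRY} proved that non-adaptive testers need $\Omega(\log n)$ queries. The matching bound for all testers is Theorem~1.3 of~\cite{BBB}, which we prove with an explicit constant.

\begin{thm}\label{thm:line}
Let $\frac1n\le\eps\le\frac19$. Every $\eps$-tester for convexity on $[n]$ makes at least
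\[
\frac{\log_3(3\eps n)}{54\,\eps}
\]
queries, even if its input is promised to be integer-valued.
\end{thm}

We know of no earlier proof other than that of~\cite{BBB}. The parameterized bound of Lahiri, Newman, and Varma~\cite{LNV} is obtained by reduction from it.

The proof in~\cite{BBB} builds the discrete derivative of the input from random labels on a ternary tree. It then sums the derivative, and checks that a value of the function reveals only the labels on one branch. Adaptivity is handled by a partial map from negative to positive inputs that depends on the decision tree, with a separate estimate for labels at the ends of their range. A second construction extends the result to small $\eps$. Two observations let us dispense with these steps.

\begin{itemize}
\item \emph{Exponentiate instead of summing.} If $h$ is a strictly increasing sequence of integers, then $2^h$ is convex. If $h$ has a peak on three points, then $2^h$ is not convex on them. Only the order of the values of $h$ matters, and a query to $2^h$ is just a query to $h$.
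\item \emph{Give the negative inputs a slightly wider range of labels.} A fixed translation of the labels then turns positive inputs into negative inputs with the same answers. There are no exceptional labels, so small $\eps$ needs no additional argument.
\end{itemize}

The values in this proof are very large. Theorem~6.2 of~\cite{BBB} gives the case $\eps=\frac19$ for functions $[3^k]\to[(9k)^{3k}]$. Our counting argument recovers this as well, with a somewhat smaller range.

\begin{thm}\label{thm:range}
For $k\ge2$, every $\frac19$-tester for convexity of functions $[3^k]\to[(9k)^{2k}]$ makes at least $(k-1)/3$ queries.
\end{thm}

\subsection{Testing convexity in higher dimensions}

Ben-Eliezer's tester~\cite{BenEliezer} is non-adaptive and, for constant $\eps$, makes $O(n)$ queries on $[n]^2$. On the stripe $[3]\times[n]$, an adaptive tester with $O(\log^2n)$ queries is given in~\cite{BBB}. These are complemented by the lower bounds in Theorems~1.5 and~1.6 of~\cite{BBB}, which we also reprove.

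\begin{thm}\label{thm:grid}
Let $n\ge3$, $d\ge2$, and $\eps\le\frac1{10}$. A non-adaptive $\eps$-tester for convexity makes $\Omega(\sqrt n)$ queries on $[3]\times[n]$, and $\Omega\bigl((\frac nd)^{d/2}\bigr)$ queries on $[n]^d$. The implied constants are absolute.
\end{thm}

\subsection{Discussion and open problems}

Several of our ingredients come from earlier work. Logarithmic lower bounds for testing \emph{monotonicity} go back to Erg\"un et al.~\cite{EKKRV}, Fischer~\cite{Fischer}, and Chakrabarty and Seshadhri~\cite{CS}. Our exponent $h$ is a ternary version of the random increasing function in Belovs's later proof~\cite{Belovs}. From that proof we also take the count of the scales that a query set can examine, the leaf-by-leaf comparison of probabilities, and the division into blocks, which Belovs attributes to de Wolf. Shifting a label on a third of an interval, the three-slope function in Section~\ref{sec:range}, and the hidden direction in Section~\ref{sec:grid} are adapted from~\cite{BBB}. Hardness has been transferred from monotonicity to a second-order property before, for submodularity~\cite{SV}.

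What we add are the two observations above and the strictly concave perturbation in Section~\ref{sec:grid}. None of our proofs uses a result from the papers just cited.

Our arguments need a range of superpolynomial size, and so they leave the following question unanswered.

\begin{open}
For constant $\eps$, do adaptive testers need $\Omega(\log n)$ queries on functions $[n]\to[n^{O(1)}]$?
\end{open}

\subsection{Organization}

Section~\ref{sec:facts} lists the elementary facts that we use. The complete proof of Theorem~\ref{thm:line} is in Sections~\ref{sec:principle} and~\ref{sec:proof}. Theorem~\ref{thm:range} is proved in Section~\ref{sec:range}, and Theorem~\ref{thm:grid} in Section~\ref{sec:grid}.

\section{Basic facts about convexity}\label{sec:facts}

The \emph{slope} of $f\colon[n]\to\R$ at $x$ is $f(x+1)-f(x)$.

\begin{fact}\label{fact:convex}
A function $f\colon[n]\to\R$ is convex if and only if its slopes are non-decreasing. If $f$ is convex and $x<y<z$, then $f(y)\le\max\{f(x),f(z)\}$.
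\end{fact}

\begin{proof}
Convexity gives $2f(x)\le f(x-1)+f(x+1)$, so the slopes are non-decreasing. Conversely, non-decreasing slopes make the piecewise linear interpolation of $f$ convex. For the second statement, write $y$ as a convex combination of $x$ and $z$.
\end{proof}

A set of points is a \emph{witness} for $g$ if no convex function agrees with $g$ on all of it. A function on $X$ with at least $\eps|X|$ disjoint witnesses is $\eps$-far from convex.

\section{Lower bound for testing convexity on the line}

The hard inputs are determined by random labels on nested intervals. A negative input is altered at one scale inside one block. To notice the alteration, a tester has to query two different thirds of one altered interval, and $q$ queries can do this for at most $q$ choices of the scale and the block.

\subsection{General principle}\label{sec:principle}

Fix $k\ge1$ with $3^k\le n$, and let $x_i=\lfloor x/3^i\rfloor\bmod3$ be the $i$th ternary digit of $x$. For $i\in[k]$, cut the non-negative integers into consecutive intervals of length $3^{i+1}$, and call these the \emph{cells of level $i$}. Let $I_i(x)$ be the cell of level $i$ that contains $x$. The digit $x_i$ tells which third of $I_i(x)$ contains $x$.

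A \emph{block} is a cell of level $k-1$ contained in $[n]$. A \emph{layer} is the set of all cells of one level inside one block. There are $k\lfloor n/3^k\rfloor$ layers, and no cell belongs to two of them.

A \emph{labelling} $a$ assigns a non-negative integer $a(I)$ to every cell $I$ that meets $[n]$. A family of functions $f_a\colon[n]\to\R$, indexed by labellings, is \emph{local} if $f_a(x)$ depends on $a$ only through the labels of the $k$ cells containing $x$. For a layer $\Lambda$, let $a^\Lambda$ be the labelling $a$ with $2$ added on every cell of $\Lambda$, and put
\begin{equation}\label{eq:g}
g_{a,\Lambda}(x)=
\begin{cases}
f_{a^\Lambda}(x)&\text{if $x$ is in the middle third of a cell of $\Lambda$,}\\
f_a(x)&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lem}\label{lem:hide}
Let $(f_a)$ be a local family, let $\cL$ be a set of $K\ge1$ layers, and let $m\ge8Kk$ be an integer. Suppose that, for all labellings $a$ with values in $[m]$ and all $\Lambda\in\cL$, an algorithm accepts $f_a$ with probability at least $\frac23$ and accepts $g_{a,\Lambda}$ with probability at most $\frac13$. Then it makes at least $K/3$ queries.
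\end{lem}

\begin{proof}
Let $q$ be the number of queries. We may assume that $q\le K$. Choose, independently and uniformly, a labelling $a$ with values in $\{2,\dots,m-1\}$, a labelling $b$ with values in $\{0,\dots,m-1\}$, and a layer $\Lambda\in\cL$. We show that for every $Q\subseteq[n]$ with $|Q|\le q$ and every $\alpha\colon Q\to\R$,
\begin{equation}\label{eq:dominate}
\Pr_{b,\Lambda}\bigl[g_{b,\Lambda}|_Q=\alpha\bigr]\ \ge\ \frac34\Bigl(1-\frac qK\Bigr)\Pr_a\bigl[f_a|_Q=\alpha\bigr].
\end{equation}

Say that $Q$ \emph{splits} a cell $I$ if it meets two different thirds of $I$. In that case some two consecutive elements of $Q$ lie in different thirds of $I$, and $I$ is the smallest cell containing both. So $Q$ splits at most $q$ cells, and with probability at least $1-q/K$ it splits no cell of $\Lambda$.

Fix such a $\Lambda$. Obtain $a'$ from $a$ by subtracting $2$ on those cells of $\Lambda$ whose middle third meets $Q$. Then $g_{a',\Lambda}$ and $f_a$ agree at every $x\in Q$. Indeed, if $x$ is in the middle third of a cell of $\Lambda$, then~\eqref{eq:g} adds the $2$ back. Otherwise no cell containing $x$ was relabelled, because no cell of $\Lambda$ is split.

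The answers on $Q$ depend only on the labels of the $r\le qk$ cells that meet $Q$. On these labels, $a\mapsto a'$ is a fixed translation, so it maps $\{2,\dots,m-1\}^r$ injectively into $[m]^r$. Hence
\[
m^r\,\Pr_b\bigl[g_{b,\Lambda}|_Q=\alpha\bigr]\ \ge\ (m-2)^r\,\Pr_a\bigl[f_a|_Q=\alpha\bigr].
\]
Since $(1-\frac2m)^r\ge1-\frac{2qk}{m}\ge\frac34$, this proves~\eqref{eq:dominate}.

Once its coins are fixed, the algorithm is a decision tree. An input $f$ reaches a given leaf exactly when $f|_Q=\alpha$, where $Q$ and $\alpha$ record the queries and answers on the path to that leaf. Summing~\eqref{eq:dominate} over the accepting leaves and averaging over the coins gives
\[
\frac13\ \ge\ \frac34\Bigl(1-\frac qK\Bigr)\cdot\frac23,
\]
that is, $q\ge K/3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:line}}\label{sec:proof}

Let $k=\lceil\log_3(3\eps n)\rceil$, so that $3\eps n\le3^k<9\eps n\le n$. Let $\cL$ consist of all the layers. Their number is
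\[
K=k\Bigl\lfloor\frac n{3^k}\Bigr\rfloor\ \ge\ \frac{kn}{2\cdot3^k}\ \ge\ \frac{\log_3(3\eps n)}{18\,\eps}.
\]
Put $m=8Kk$ and $M=m+3$, and define a local family by
\[
f_a(x)=2^{h_a(x)},\qquad
h_a(x)=M^k\Bigl\lfloor\frac x{3^k}\Bigr\rfloor+\sum_{i=0}^{k-1}M^i\bigl(a(I_i(x))+x_i\bigr).
\]
From now on $a$ has values in $[m]$. The numbers $a(I_i(x))+x_i$ are then the $k$ lowest digits of $h_a(x)$ in base $M$.

\begin{clm}
The function $f_a$ is convex.
\end{clm}

\begin{proof}
We first check that $x<y$ implies $h_a(x)<h_a(y)$. This is clear if $\lfloor x/3^k\rfloor<\lfloor y/3^k\rfloor$. Otherwise, let $i<k$ be the highest position where $x$ and $y$ differ, so that $x_i<y_i$. The two points lie in the same cells at all levels from $i$ upwards. Thus $h_a(x)$ and $h_a(y)$ have the same digits above position $i$, and digit $i$ is larger in $h_a(y)$.

It follows that $f_a(x+1)\ge2f_a(x)>2f_a(x)-f_a(x-1)$, so the slopes of $f_a$ increase.
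\end{proof}

\begin{clm}
For every layer $\Lambda$, the function $g_{a,\Lambda}$ is $\eps$-far from convex.
\end{clm}

\begin{proof}
Let $j$ be the level of $\Lambda$. Divide its block into the $3^{k-1}\ge\eps n$ triples $x,\,x+3^j,\,x+2\cdot3^j$ with $x_j=0$. The points of a triple lie in the three thirds of one cell $I\in\Lambda$. On these points, the exponents $\log_2g_{a,\Lambda}$ have the same base-$M$ digits above position $j$, and their digits in position $j$ are
\[
a(I),\qquad a(I)+3,\qquad a(I)+2,
\]
all less than $M$. The middle value is therefore strictly the largest, and the triple is a witness by Fact~\ref{fact:convex}.
\end{proof}

By the two claims, Lemma~\ref{lem:hide} applies to every $\eps$-tester. The tester therefore makes at least $K/3\ge\log_3(3\eps n)/(54\eps)$ queries. \qed

\subsection{Functions with a small range}\label{sec:range}

To prove Theorem~\ref{thm:range}, we apply Lemma~\ref{lem:hide} to another local family. Let $n=3^k$, $m=8k^2$, and $M=3m$. There is a single block, and we let $\cL$ consist of its $k-1$ layers of level at least $1$.

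For a cell $I$ with label $c=a(I)$, let $S_I$ be the function that is $0$ at the first point of $I$ and has slopes
\[
-c-1,\qquad -c,\qquad 2c+1
\]
on the three thirds of $I$. These slopes sum to zero, so $S_I$ returns to $0$ at the first point after $I$. Set $S_I=0$ outside $I$, and define the local family
\[
f_a(x)=(3M)^k+\sum_{i=0}^{k-1}M^i\,S_{I_i(x)}(x).
\]
Again $a$ has values in $[m]$, so the labels of $a^\Lambda$ are at most $m+1$. For such labels, a cell $I$ of level $i$ satisfies $-3^iM\le S_I\le0$. All values of $f_a$ and $g_{a,\Lambda}$ are therefore integers between $0$ and $(3M)^k=(72k^2)^k<(9k)^{2k}$.

\begin{clm}
The function $f_a$ is convex, and $g_{a,\Lambda}$ is $\frac19$-far from convex for every $\Lambda\in\cL$.
\end{clm}

\begin{proof}
The slope of $f_a$ at $x$ is $\sum_iM^is_i(x)$, where $s_i(x)\in\{-m,\dots,2m-1\}$ is the slope of $S_{I_i(x)}$ at $x$. Any two of these coefficients differ by at most $M-1$, so two slopes are compared by their highest differing coefficients. Let $x<y$ differ in position $i$ and in no higher position. Their coefficients agree above $i$, and $s_i(x)<s_i(y)$ because $-c-1<-c<2c+1$. Hence the slopes increase.

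Now let $\Lambda$ have level $j\ge1$. Take $x$ with $x_0=x_j=0$, and let $y=x+3^j$. The points $x,x+1$ lie in the first third of a cell of $\Lambda$, with label $c$ say, and $y,y+1$ lie in its middle third. In the slopes of $g_{a,\Lambda}$ at $x$ and at $y$, the coefficients above $j$ agree, and the coefficients at $j$ are $-c-1$ and $-c-2$, respectively. The slope at $y$ is thus smaller, and $\{x,x+1,y,y+1\}$ is a witness. The $3^{k-2}=n/9$ choices of $x$ give disjoint witnesses.
\end{proof}

Lemma~\ref{lem:hide} with $K=k-1$ now gives Theorem~\ref{thm:range}. \qed

\section{Lower bounds for testing convexity in higher dimensions}\label{sec:grid}

We build a convex function that is constant, with a random offset, on every line in a hidden direction. Subtracting $\|x\|^2$ makes it strictly concave on all these lines. The offsets conceal this change from a tester that queries each line at most once.

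\subsection{Hiding a direction}

\begin{lem}\label{lem:direction}
Let $X\subseteq\Z^d$ be finite, and let $V\subseteq\Z^d$ be a non-empty finite set of non-zero, pairwise non-parallel vectors. Suppose that for every $v\in V$, at least $\eps|X|$ points $x\in X$ satisfy $x+v,\,x+2v\in X$. Then every non-adaptive $\eps$-tester for convexity on $X$ makes at least $\sqrt{2|V|/3}$ queries.
\end{lem}

\begin{proof}
Let $m$ be a large integer. Choose $v\in V$ uniformly, and let $L(x)$ be the line $x+\R v$. Give each such line $L$ that meets $X$ an independent uniform label $a(L)\in[m]$. The quadratic form
\[
P(x)=\|v\|^2\|x\|^2-\langle v,x\rangle^2=\|v\|^2\operatorname{dist}(x,\R v)^2
\]
is constant on each of these lines, and it is a positive integer at every $x\in\Z^d\setminus\R v$. Define
\[
f(x)=mP(x)+a(L(x)),\qquad g(x)=f(x)-\|x\|^2 .
\]

\emph{The function $f$ is convex.} If $z=\sum_i\lambda_ix_i$ is a convex combination with $z,x_i\in X$, then
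\[
\sum_i\lambda_if(x_i)-f(z)=\sum_i\lambda_i\Bigl(mP(x_i-z)+a(L(x_i))-a(L(z))\Bigr).
\]
The expression in parentheses is $0$ when $L(x_i)=L(z)$, and at least $m-(m-1)$ otherwise.

\emph{The function $g$ is $\eps$-far from convex.} It is strictly concave on each line in direction $v$, so a convex function agrees with it on at most two points of that line. The two functions thus differ on all but two of the points of $X$ on each line. The last two points of $X$ on a line cannot have $x+2v,\,x+v\in X$, so by the hypothesis there are at least $\eps|X|$ differences in total.

\emph{The two functions are hard to distinguish.} Fix the coins of the tester, and with them its set $Q$ of at most $q$ queries. At most $\binom q2$ vectors in $V$ are parallel to a difference of two distinct points of $Q$. For any other $v$, the points of $Q$ lie on different lines. The values of $f$ on $Q$ are then independent, and each is uniform on $m$ consecutive integers. Passing to $g$ moves each of these intervals by at most $R=\max_{x\in X}\|x\|^2$, which changes the distribution of the answers by at most $qR/m$ in total variation. Averaging over $v$ and the coins gives
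\[
\frac13\le\binom q2\frac1{|V|}+\frac{qR}m .
\]
Letting $m\to\infty$, we get $q^2\ge2|V|/3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:grid}}

For $X=[3]\times[n]$, take the vectors $(1,r)$ with integer $0\le r\le n/4$. There are more than $n/4$ of them. For each one, the hypothesis of Lemma~\ref{lem:direction} holds with $n-2r\ge|X|/6$ points. This gives the bound $\Omega(\sqrt n)$.

Let $X=[n]^d$. If $n<50$, then $(n/d)^d\le e^n$ is bounded by a constant, and $V=\{(1,0,\dots,0)\}$ suffices. Otherwise put $t=\lceil n/(100d)\rceil$, and let $V$ consist of the non-negative integer vectors $v$ with
\[
1\le v_1,v_2\le t,\qquad\gcd(v_1,v_2)=1,\qquad v_3+\dots+v_d\le0.4n .
\]
Coprimality makes these vectors pairwise non-parallel. Each has $\sum_iv_i\le0.41n+2\le0.45n$, so the number of $x\in X$ with $x+v,\,x+2v\in X$ is
\[
\prod_i(n-2v_i)\ \ge\ n^d\Bigl(1-\frac2n\sum_iv_i\Bigr)\ \ge\ \frac{n^d}{10}.
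\]

It remains to count $V$. A union bound over common divisors leaves at least $t^2\bigl(1-\sum_{s\ge2}s^{-2}\bigr)\ge t^2/3$ choices for $(v_1,v_2)$. With $D=d-2$, the number of choices for the other coordinates is
\[
\binom{\lfloor0.4n\rfloor+D}{D}\ \ge\ \frac{(0.4n)^D}{D!}\ \ge\ \Bigl(\frac nd\Bigr)^D\,\frac{(0.4D)^D}{D!},
\]
where $0^0=1$. Since $0.4e>1$, Stirling's formula bounds the last fraction below by a positive absolute constant. Hence $|V|=\Omega\bigl((n/d)^d\bigr)$, and Lemma~\ref{lem:direction} completes the proof. \qed

\end{document}
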